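\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PrL}{\mathcal{P}r^L}
\newcommand{\Cat}{\widehat{\on{Cat}}_\infty}
\newcommand{\Mod}{\on{Mod}}
\newcommand{\RMod}{\on{RMod}}
\newcommand{\LinCat}{\on{LinCat}}
\newcommand{\Mor}{\on{Mor}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Map}{\on{Map}}

\title{Skew group algebras as group quotients: a short proof}
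\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a group acting on a ring spectrum, a theorem of Christ identifies the group quotient of the $\infty$-category of modules with the $\infty$-category of modules over the skew group algebra. We give a short proof, which rests on a single formula for morphisms in a group quotient. The same formula shows that skew group dg-categories are homotopy group quotients.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Skew group algebras and colimits}

If a group $G$ acts on an algebra $A$, the rule $(g,a)(h,b)=(gh,a\,(g.b))$ turns $\bigoplus_{g\in G}A$ into an algebra $AG$, the skew group algebra \cite{RR85}. Christ \cite{Chr25} proved that the versions of this construction for dg-categories and for ring spectra compute colimits over the classifying space $BG$. This note gives a common, simpler proof of his two results. The group $G$ is arbitrary throughout.

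\begin{proposition}[{\cite[Prop.~1.1]{Chr25}}]\label{prop:dg}
Suppose that $G$ acts strictly on a small dg-category $A$ over a field $k$. Then the skew group dg-category $A\ast G$ is a homotopy colimit of the diagram $BG\to\on{dgCat}_k$ for the Morita model structure.
\end{proposition}

The main result concerns homotopy coherent actions on algebras over an $\mathbb{E}_\infty$-ring $R$. Here $AG$ denotes the $R$-algebra constructed by Christ, which we recall in Definition~\ref{def:AG}.

\begin{theorem}[{\cite[Thm.~1.2]{Chr25}}]\label{thm:main}
For every action $BG\to\on{Alg}(\Mod_R)$ on an $R$-algebra $A$, there is an equivalence of $R$-linear presentable $\infty$-categories
\[
\on{colim}_{BG}\RMod_A\simeq \RMod_{AG}\,.
\]
\end{theorem}

\subsubsection*{Morphisms in a group quotient}

Let $G$ act on an $R$-linear $\infty$-category $\C$, and let $F\colon\C\to\C_G$ be the functor to the colimit. In Section~\ref{sec:actions} we show that $F$ preserves compact generators, and that for compact $X$ the evident map
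\begin{equation}\label{eq:intro}
\coprod_{g\in G}\Mor_\C(g.X,Y)\longrightarrow\Mor_{\C_G}(FX,FY)
\end{equation}
is an equivalence. Now take $\C=\RMod_A$ and $X=Y=A$. The left side of \eqref{eq:intro} is then $AG$. The definition of $AG$ makes $FA$ a left $AG$-module, with all coherences, and the action is given by the map \eqref{eq:intro}. So $\C_G$ has a compact generator with endomorphism algebra $AG$, which is Theorem~\ref{thm:main}. The details are in Section~\ref{sec:spectral}, which does not depend on the treatment of dg-categories in Section~\ref{sec:dg}.

\subsection*{Comparison with previous results}

\subsubsection*{The original proofs}

The algebra $AG$ is defined using the monoidal $\infty$-category $\V$ of $G$-graded $R$-modules. The proof of Theorem~\ref{thm:main} in \cite{Chr25} proceeds by Morita theory over $\V$, in three steps. It rewrites the colimit as a relative tensor product of $\infty$-categories over $\V$. It then presents $\RMod_A$ as the modules over an algebra in $\V$, by checking the six conditions of the recognition theorem \cite[Prop.~4.8.5.8]{HA}. Finally, it uses that forming module $\infty$-categories commutes with base change along monoidal functors \cite[Prop.~4.8.5.1]{HA}. Proposition~\ref{prop:dg} has a separate proof there, which relies on the local rigidity of $\V$ and the Barr--Beck theorem. We need none of these steps, and we use no lemma of \cite{Chr25}.

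Several of our ideas do go back to that paper. The endofunctor in our Lemma~\ref{lem:U} is computed in \cite[Lem.~2.11]{Chr25} by means of $\V$, and the dg-case is proved in \cite[Prop.~3.5]{Chr25} by comparing morphisms between generators. The opening of \cite[Sec.~5]{Chr25} observes that $FA$ is a compact generator whose endomorphisms can be viewed as a skew group algebra, before turning to the route described above. Our contribution is a direct proof that the specific map \eqref{eq:intro} is an equivalence, and the observation that the spectral theorem needs nothing more.

\subsubsection*{Orbit categories and Thom spectra}

We claim no novelty for the formula \eqref{eq:intro} itself. For ordinary linear categories it is the defining property of the covering functors of Gabriel and Asashiba, see \cite{Asa11}. The free replacement of an action used in Section~\ref{sec:dg} is also standard, see \cite{CM20} and \cite[Lem.~3.4]{Chr25}. For actions on $\Mod_R$, including those of higher groups, the quotient is described by a Thom spectrum in \cite[Thm.~7.13]{CCRY25}.

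\section*{Higher categorical preliminaries}

We write $\LinCat_R$ for the $\infty$-category of $\Mod_R$-modules in $\PrL$. Its objects are stable, and its colimits are computed in $\PrL$ \cite[Cor.~4.2.3.5]{HA}. We write $\Mor(X,Y)\in\Mod_R$ for morphism objects and $\Hom(X,Y)=\pi_0\Mor(X,Y)$. We use four general facts, none of which involves group actions.

\begin{enumerate}[(P1)]
\item Passing to right adjoints turns colimit cocones in $\PrL$ into limit cones in $\Cat$. The inclusion $\PrL\subset\Cat$ preserves limits. See \cite[5.5.3.4, 5.5.3.18, 5.5.3.13]{HTT}.

\item Let $(Q_i)_{i\in I}$ be a natural transformation between two diagrams $I\to\Cat$. Suppose that each $Q_i$ has a left adjoint $L_i$, and that the $L_i$ commute with the transition functors via the Beck--Chevalley maps. (The second condition is automatic if the transition functors are equivalences.) Then $\lim Q_i$ has a left adjoint $L$, and the Beck--Chevalley maps $L_i\circ\on{pr}_i\to\on{pr}_i\circ L$ are equivalences. See \cite[Cor.~4.7.4.18]{HA}.

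\item Let $B$ be an $R$-algebra and $Y$ a left $B$-module in $\C\in\LinCat_R$. There is a morphism $-\otimes_BY\colon\RMod_B\to\C$ in $\LinCat_R$ sending the left $B$-module $B$ to $Y$ \cite[Thm.~4.8.4.1]{HA}. In particular, the induced map $B\simeq\Mor(B,B)\to\Mor(Y,Y)$ is adjoint to the action.

\item Suppose that a morphism $\Phi$ in $\LinCat_R$ sends a set $S$ of compact generators to a set of compact generators, and that $\Mor(X,Y)\to\Mor(\Phi X,\Phi Y)$ is an equivalence for $X,Y\in S$. Then $\Phi$ is an equivalence. This is the usual d\'evissage \cite{Kel94,SS03}: closing under shifts and colimits, first in $Y$ and then in $X$, shows that $\Phi$ is fully faithful, and its image is then closed under shifts and colimits and contains generators.
\end{enumerate}

\section{\texorpdfstring{$\infty$}{Infinity}-categorical group quotients}\label{sec:actions}

Fix an action $BG\to\LinCat_R$ on $\C$, written $X\mapsto g.X$, and let $\C_G$ be its colimit. The colimit cocone provides a functor $F\colon\C\to\C_G$ and natural equivalences
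\[
\theta_{g,X}\colon F(g.X)\xrightarrow{\ \simeq\ }F(X)\,,\qquad
\theta_{e,X}\simeq\on{id}\,,\quad \theta_{gh,X}\simeq\theta_{h,X}\circ\theta_{g,h.X}\,.
\]
Let $U$ be the right adjoint of $F$.

\begin{lemma}\label{lem:U}~
\begin{enumerate}[(1)]
\item The functor $U$ is conservative and preserves colimits. Hence $F$ sends any set of compact generators to a set of compact generators.
\item For $Y\in\C$, the map $\coprod_{g\in G}g.Y\to UF(Y)$ whose components are adjoint to the $\theta_{g,Y}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), $\C_G$ is the limit of the diagram of right adjoints, and $U$ is the projection to the value at the only object of $BG$. So $U$ is conservative. This diagram consists of equivalences and thus lies in $\PrL$. By (P1) again, $U$ preserves colimits. This proves (1).

For (2), let $\C^{\amalg G}$ be the free $G$-object on $\C$, that is, the left Kan extension of $\C$ along $\ast\to BG$. Its objects are the families $(Y_g)_{g\in G}$. Its colimit over $BG$ is $\C$, via the functor $\sigma\colon(Y_g)\mapsto\coprod_gY_g$. The counit of the Kan extension is the equivariant functor $\alpha\colon(Y_g)\mapsto\coprod_gg.Y_g$. Since $\alpha$ and $\sigma$ are the identity on the summand indexed by $e$, the functor induced by $\alpha$ on colimits is $F$. We obtain a square
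\[
\begin{tikzcd}
\C^{\amalg G}\arrow[r,"\alpha"]\arrow[d,"\sigma"'] & \C\arrow[d,"F"]\\
\C\arrow[r,"F"] & \C_G
\end{tikzcd}
\]
which commutes via $\theta_g$ on the summand indexed by $g$.

Pass to right adjoints. By (P1), the bottom functor $U$ is the limit over $BG^{\on{op}}$ of the top functor $\alpha^R$, and the vertical functors are the projections. As $G$ acts by equivalences, (P2) shows that the Beck--Chevalley map $\alpha\sigma^R\to UF$ is an equivalence. This map is adjoint to $F\alpha\sigma^R\simeq F\sigma\sigma^R\to F$. Since $\sigma^R$ is the diagonal and the counit $\sigma\sigma^R(Y)=\coprod_gY\to Y$ is the fold map, it is the map in (2).
\end{proof}

\begin{proposition}\label{prop:formula}
For $X,Y\in\C$ with $X$ compact, the following map is an equivalence:
\[
\coprod_{g\in G}\Mor_\C(g.X,Y)\longrightarrow\Mor_{\C_G}(FX,FY)\,,\qquad
(f\colon g.X\to Y)\longmapsto F(f)\circ\theta_{g,X}^{-1}\,.
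\]
\end{proposition}

\begin{proof}
Since we may shift $Y$, it suffices to check this on $\pi_0$. Applying $g^{-1}$, and then using the compactness of $X$ and Lemma~\ref{lem:U}, we get bijections
\[
\bigoplus_g\Hom(g.X,Y)\cong\bigoplus_g\Hom(X,g^{-1}.Y)\cong\Hom(X,UFY)\cong\Hom(FX,FY)\,.
\]
Their composite sends $f$ to $\theta_{g^{-1},Y}\circ F(g^{-1}.f)=F(f)\circ\theta_{g^{-1},g.X}=F(f)\circ\theta_{g,X}^{-1}$.
\end{proof}

\section{Skew group dg-categories}\label{sec:dg}

Let $G$ act strictly on a small dg-category $A$ over $k$. The dg-category $A\ast G$ has the objects of $A$, and its morphisms and composition are
\[
\Map_{A\ast G}(X,Y)=\bigoplus_{g\in G}\Map_A(g.X,Y)\,,\qquad (g_2,b)\circ(g_1,a)=(g_2g_1,\,b\circ g_2.a)\,.
\]
The derived $\infty$-category $\D(A)\in\LinCat_k$ is compactly generated by the representable modules, which we identify with the objects of $A$. As in \cite{Chr25}, we use that $\D(-)$ identifies dg-categories up to Morita equivalence with compactly generated $k$-linear $\infty$-categories and functors preserving compact objects \cite{Coh13}. Colimits of these are computed in $\LinCat_k$ \cite[Lem.~5.3.2.9]{HA}. A cocone of dg-categories is therefore a homotopy colimit if its image under $\D(-)$ is a colimit.

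\begin{proof}[Proof of Proposition~\ref{prop:dg}]
Let $A'$ be the dg-category whose objects are the pairs $(X,h)$ with $X\in A$ and $h\in G$, and with $\Map_{A'}((X,h),(Y,l))=\Map_A(h.X,l.Y)$. Let $G$ act by $g.(X,h)=(X,gh)$ on objects and as in $A$ on morphisms. Then $(X,h)\mapsto h.X$ is an equivariant dg-equivalence $A'\to A$, so we may replace $A$ by $A'$. Define
\[
P\colon A'\to A\ast G\,,\qquad (X,h)\mapsto X\,,\qquad (a\colon h.X\to l.Y)\mapsto(l^{-1}h,\,l^{-1}.a)\,.
\]
This is a dg-functor, because for $b\colon l.Y\to m.Z$ we have
\[
(m^{-1}l,\,m^{-1}.b)\circ(l^{-1}h,\,l^{-1}.a)=(m^{-1}h,\,m^{-1}.(b\circ a))\,.
\]
It satisfies $P\circ g=P$ for all $g$, so it is a strict cocone. It thus induces $\zeta\colon\D(A')_G\to\D(A\ast G)$ with $\zeta F\simeq\D(P)$, and $\zeta(\theta_g)$ is the identity on representables.

By Lemma~\ref{lem:U}, the objects $F(X,e)$ are compact generators, and $\zeta$ sends them to the compact generators $X$ of $\D(A\ast G)$. The composite
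\[
\bigoplus_g\Map_{A'}(g.(X,e),(Y,e))\longrightarrow\Mor(F(X,e),F(Y,e))\xrightarrow{\ \zeta\ }\Map_{A\ast G}(X,Y)
\]
sends $a\colon g.X\to Y$ to $P(a)=(g,a)$, so it is an equivalence. The first map is an equivalence by Proposition~\ref{prop:formula}, hence so is the second. By (P4), $\zeta$ is an equivalence.
\end{proof}

\section{Spectral skew group algebras}\label{sec:spectral}

\subsection{The definition}

Let $\V=\Mod_R^{\amalg G}$ be the monoidal $\infty$-category of $G$-graded $R$-modules. The homomorphism $G\to\{e\}$ induces a monoidal functor $\psi\colon\V\to\Mod_R$, given by $(V_g)\mapsto\coprod_gV_g$.

The definition of $AG$ uses the standard identification, natural in $G$, of functors out of $BG$ with left $G$-modules. In $\LinCat_R$, it identifies $G$-actions with left $\V$-module structures, see \cite[Lem.~4.49]{CCRY25}.\footnote{In \cite{Chr25} this identification is made for $\kappa$-compactly generated $\infty$-categories. That is enough here, since we only apply it to $F\colon\RMod_A\to(\RMod_A)_G$, which preserves compact generators by Lemma~\ref{lem:U}.} The module structure is $V\otimes X=\coprod_gV_g\otimes g.X$. An equivariant functor becomes a $\V$-linear functor, whose linearity constraint in degree $g$ is its equivariance constraint for $g$. By naturality for $G\to\{e\}$, a trivial action corresponds to $\V$ acting through $\psi$.

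Now let $G$ act on an $R$-algebra $A$, and hence on $\C=\RMod_A$. The functor $V\mapsto\Map_\C(V\otimes A,A)$ on $\V$ is represented by
\[
\tilde{A}=\big(\Mor_\C(g.A,A)\big)_{g\in G}\in\V\,.
\]
So $\tilde A$ is the $\V$-linear endomorphism object of $A$. By \cite[Sec.~4.7.1]{HA}, it is an algebra in $\V$, and the evaluation map $\on{ev}\colon\tilde A\otimes A\to A$ makes $A\in\C$ a left $\tilde A$-module.

\begin{definition}\label{def:AG}
The skew group algebra is $AG=\psi(\tilde A)\in\on{Alg}(\Mod_R)$. Its underlying $R$-module is $\coprod_g\Mor_\C(g.A,A)\simeq\coprod_gA$.
\end{definition}

\begin{remark}
This is the algebra of \cite[Def.~5.3]{Chr25}, in the form given in \cite[Rem.~5.4]{Chr25}. Indeed, that definition applies $\psi$ to the algebra $B\in\on{Alg}(\V)$ for which $(\RMod_B(\V),B)\simeq(\C,A)$ as pointed $\V$-modules. Every algebra is the endomorphism algebra of its free module of rank one, so $B\simeq\tilde A$.
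\end{remark}

\subsection{Modules over the skew group algebra}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The colimit cocone is an equivariant functor $F\colon\C\to\C_G$, where $G$ acts trivially on $\C_G$. In other words, $F$ is $\V$-linear, where $\V$ acts on $\C_G$ through $\psi$. It therefore carries the left $\tilde A$-module $A$ to a left module $FA$ over $\psi(\tilde A)=AG$. On the summand $\tilde A_g=\Mor_\C(g.A,A)$ of $AG$, the action is
\[
\tilde A_g\otimes FA\xrightarrow{\ \on{id}\otimes\theta_{g,A}^{-1}\ }\tilde A_g\otimes F(g.A)\simeq F(\tilde A_g\otimes g.A)\xrightarrow{\ F(\on{ev})\ }FA\,.
\]
Its adjoint $AG\to\Mor_{\C_G}(FA,FA)$ is thus the map $f\mapsto F(f)\circ\theta_{g,A}^{-1}$, which is an equivalence by Proposition~\ref{prop:formula}.

By (P3), the $R$-linear functor
\[
-\otimes_{AG}FA\colon\RMod_{AG}\longrightarrow\C_G
\]
sends the compact generator $AG$ to $FA$ and induces this equivalence on endomorphisms. By Lemma~\ref{lem:U}, $FA$ is a compact generator of $\C_G$. So the functor is an equivalence by (P4).
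\end{proof}

\begin{remark}
The proof does not use that $A$ is fixed by the action. For any $G$-action on $\C\in\LinCat_R$ and any compact generator $X\in\C$, it shows that $\C_G$ is the $\infty$-category of right modules over $\psi(\tilde X)=\coprod_g\Mor_\C(g.X,X)$, where $\tilde X$ is the $\V$-linear endomorphism algebra of $X$.
\end{remark}

\begin{remark}
Inverses in $G$ were used in Lemma~\ref{lem:U} and Proposition~\ref{prop:formula}. They cannot be dispensed with, contrary to what is suggested in \cite[Rem.~5.6]{Chr25}. Let the monoid $\mathbb{N}$ act trivially on a field $k$. The skew monoid algebra is $k[t]$. By (P1), the colimit of the constant diagram $\D(k)$ over $B\mathbb{N}$ is the $\infty$-category of complexes with an automorphism, which is $\D(k[t^{\pm1}])$. This is not $k$-linearly equivalent to $\D(k[t])$, since the zeroth Hochschild cohomology algebras $k[t^{\pm1}]$ and $k[t]$ are not isomorphic.
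\end{remark}

\end{document}
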